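\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}{Example}[section]

\newcommand\G{\Gamma}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\bbZ{\mathbb{Z}}

\begin{document}

\title{The Circle Test of Balance for Arbitrary Gain Groups:\\ Fans, Wheels, and Forbidden Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The circle test declares a gain graph balanced when some basis of its binary cycle space consists of balanced circles. Rybnikov and Zaslavsky characterized the graphs for which the test is valid, assuming that the cyclic group of order 3 is an allowed gain group. We treat arbitrary groups. We characterize, both by four families of excluded minors and by a construction, the classes of finite graphs on which the test is valid for some group for which it is not always valid. The graphs on which it is valid come from a finite list, by multiplying edges and a generalized extrusion, if and only if some allowed group has odd torsion. If $p$ is the least odd prime order of a group element, we determine exactly the irreducible such graphs, and the forbidden minors, with more than $(\frac12+o(1))p$ vertices. All are wheels with multiple spokes. For large $p$ the former have at most $p+1$ vertices, and this is best possible.
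\end{abstract}

\section{Introduction}\label{intro}

A \emph{gain graph} $(\G,g,G)$ consists of a graph $\G$, a group $G$, and a function $g$ that gives each directed edge a \emph{gain} in $G$, in such a way that reversing an edge inverts its gain. A \emph{circle} is a connected 2-regular subgraph. It is \emph{balanced} if the product of the gains around it is $1$, and the gain graph is \emph{balanced} if all its circles are.

To verify balance it is enough to inspect the fundamental circles of a maximal forest. The \emph{Circle Test} of Rybnikov and Zaslavsky (2006) inspects instead an arbitrary set of circles that forms a basis of the binary cycle space. This can give the wrong answer. A graph on which it never does, for gain groups in a prescribed class $\cG$, is called \emph{good}.

The main theorem of that paper, its Theorem 6.1, assumes that $\bbZ_3\in\cG$. It says that the good graphs are those that avoid four particular minors, and also those whose blocks are obtained by an operation called extrusion from a short list of graphs with at most four vertices, in which certain edges may have any multiplicity. At the other extreme, every finite graph is good for abelian groups without odd torsion (Rybnikov and Zaslavsky (2005)). For the other odd cyclic groups the two authors gave examples of bad graphs, but no forbidden minors, and they left open how the good graphs depend on $\cG$. We take up that question and obtain three principal results.

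The first needs no hypothesis on the groups. Unless every finite graph is good, the good graphs exclude one member of each of four explicit families. Their blocks are then obtained, by a slight generalization of extrusion that we call \emph{stretching}, from irreducible graphs, or \emph{cores}, that consist of boundedly many vertices and fans arranged in a restricted way. Conversely, any class with this structure is good for some group that has bad graphs (Theorem \ref{T:all}).

The second result concerns classes with odd torsion. Let $p$ be the least odd prime with $\bbZ_p\in\cG$. We determine exactly the good cores and the forbidden minors with at least $p/2+c(\log p)^c$ vertices, where $c$ is an absolute constant (Theorem \ref{T:odd}). They are wheels with multiple spokes, and they are governed by a single number: the sum of the spoke multiplicities minus the largest one. The coefficient $1/2$ cannot be lowered for good cores (Example \ref{X:half}). The number of forbidden minors grows at least exponentially with $p$.

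The third result says how far the constructive half of the theorem for $\bbZ_3$ extends. A description of the good graphs by a finite list exists if and only if $\cG$ has odd torsion. For all sufficiently large $p$ the largest good core has exactly $p+1$ vertices, just as it has four when $p=3$ (Corollary \ref{C:list}).

Our constants are large. We do not find the complete list of forbidden minors for any $p>3$, and for finitely many primes our bound on the order of a good core is a constant rather than $p+1$.

There is related work on cycle bases. Hartvigsen and Zemel (1989) found the graphs in which every circle basis is weakly fundamental. For abelian gains the Circle Test is a question about determinants of cycle bases; see Kavitha et al.\ (2009) and Kempton, M\"unch, and Yau (2017). Riccardi and Lindner (2026) study a different minor-closed class, defined by integrality of minimum bases. Our graph-theoretic tool, Theorem \ref{T:fans}, is in the spirit of the theorem of Oporowski, Oxley, and Thomas (1993) on unavoidable minors, and still more of the description by Ding (2017) of graphs without a large $K_{2,n}$ minor in terms of fans and strips. We prove it directly, because we need multiple edges and a polynomial bound.

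\section{Definitions}\label{defs}

All graphs are finite; loops and multiple edges are allowed. The \emph{order} is the number of vertices. We write $\G-U$ for deletion of vertices, $\G\setminus e$ for deletion of an edge, and $\G/e$ for contraction. A vertex set is \emph{connected} if it induces a connected subgraph. A graph is \emph{inseparable} if it is connected, has an edge, and any two of its edges lie in a circle. The \emph{blocks} are the maximal inseparable subgraphs. An \emph{ear} of a subgraph $H$ is a path of positive length whose two ends are in $H$ and whose edges and inner vertices are not. A \emph{chord} is an ear with one edge.

\emph{Switching} by $f:V(\G)\to G$ replaces the gain $g(e)$ of each edge from $u$ to $v$ by $f(u)^{-1}g(e)f(v)$. It preserves the set of balanced circles. It can be used to give gain $1$ to every edge of a forest, or of any balanced subgraph. Gains in $\bbZ$ and $\bbZ_n$ are written additively. A \emph{signature} is a function $E(\G)\to\bbZ_2$.

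\medskip
\emph{Definition.} A \emph{circle basis} is a basis of the binary cycle space $Z_1(\G;\bbZ_2)$ that consists of circles. The graph $\G$ is \emph{bad} for $G$ if some unbalanced gain graph $(\G,g,G)$ has a circle basis whose members are all balanced. Otherwise it is \emph{good} for $G$. It is good for a class $\cG$ if it is good for each group in $\cG$.
\medskip

Classes of groups are assumed closed under isomorphism and taking subgroups. We let $p(\cG)$ be the least odd prime $p$ with $\bbZ_p\in\cG$, or $\infty$ if there is none.

The following graphs will be needed.
\begin{itemize}
\item $K_1^\circ$ is a single loop, and $m\G$ is obtained by replacing each edge of $\G$ with $m$ parallel edges.
\item The \emph{crossed ladder} $X_k$ has vertices $u_0,\dots,u_k,v_0,\dots,v_k$, edges $u_0v_0$ and $u_kv_k$, and, for $1\le i\le k$, all four edges between $\{u_{i-1},v_{i-1}\}$ and $\{u_i,v_i\}$.
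\item $W(m_1,\dots,m_q)$ consists of a circle $z_1\cdots z_qz_1$, the \emph{rim}, and a further vertex $w$, the \emph{hub}, joined to $z_i$ by $m_i$ \emph{spokes}. It is a \emph{multiple wheel} if $q\ge2$ and all $m_i\ge1$. The ordinary wheel $W_q$ has all $m_i=1$. The \emph{excess} is
\[
\mu=\sum_i m_i-\max_i m_i .
\]
\end{itemize}

We use three facts from Rybnikov and Zaslavsky (2006). Every minor of a good graph is good (Theorem 3.1 there). The graph $mK_2$ is always good (Lemma 6.6), as obviously is $K_1^\circ$. A graph is good if and only if its blocks are (Lemma 6.7). A \emph{forbidden minor} is a bad graph whose proper minors are good.

\section{Stretching and Cores}\label{cores}

Let $\G$ be inseparable of order at least 3, and suppose that $e$ is an isthmus of $\G-w$ for some vertex $w$. We then say that $\G$ is obtained from $\G/e$ by \emph{stretching}. Extrusion is the case in which one side of the isthmus is a single vertex. The phrase ``obtained by stretching'' allows any number of steps, including none.

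\begin{lem}\label{L:stretch}
In this situation $\G/e$ is inseparable, and $\G$ is good for a group if and only if $\G/e$ is.
\end{lem}

\begin{proof}
A circle through both ends of $e$ must contain $e$, for otherwise one of its two paths between those ends would avoid both $w$ and $e$. Hence the natural isomorphism of the binary cycle spaces of $\G$ and $\G/e$ restricts to a bijection of circles. This proves inseparability. Once we switch so that $g(e)=1$, the bijection also preserves balance.
\end{proof}

A loopless graph of order at least 3 is \emph{2.5-connected} if deleting any vertex leaves a 2-edge-connected graph. (The name is due to Heinrich, Heller, Schmidt, and Streicher (2020); unlike them, we exclude the triangle.) In such a graph every vertex has degree at least 3, and deleting any edge leaves a 2-connected graph. A \emph{core} is $K_1^\circ$, a graph $mK_2$, or a 2.5-connected graph.

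By Lemma \ref{L:stretch}, each block is obtained by stretching from a core, which is a minor of the block and is good exactly when the block is. In particular, every forbidden minor is a core. Also, a graph in which one vertex meets all circles is always good, since it has no 2.5-connected minor.

A \emph{fan with hub $w$} is a path $F$ in $\G-w$ such that each vertex of $F$ is adjacent to $w$ and has degree 2 in $\G-w$. The edges from $F$ to $w$ are its \emph{spokes}.

\medskip
\emph{Definition.} A core $\G$ is \emph{$r$-tame} if there are a set $U$ of at most $r$ vertices and a set $E_0$ of at most $r$ edges such that
\begin{enumerate}
\item[(a)] $\G-U$ has at most $r$ components, each of which is a fan with hub in $U$, and
\item[(b)] no circle has more than two edges outside $E_0\cup E(\G-U)$.
\end{enumerate}
The cores of order at most 2 are 2-tame.

\section{Validity of the Circle Test}\label{main}

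We can now state the results. Logarithms are to base 2.

\begin{thm}[Arbitrary Groups]\label{T:all}
For a class $\cF$ of finite graphs, the following are equivalent:
\begin{enumerate}
\item[(i)] There is a group for which every member of $\cF$ is good but some finite graph is bad.
\item[(ii)] For some $k$, no member of $\cF$ has $kC_3$, $2C_k$, $2K_{2,k}$, or $X_k$ as a minor.
\item[(iii)] For some $r$, every block of every member of $\cF$ is obtained by stretching from an $r$-tame core.
\end{enumerate}
\end{thm}

Thus for every class of groups, either all finite graphs are good or the good graphs satisfy (ii) and (iii).

Call a multiple wheel $W(m_1,\dots,m_q)$ \emph{$p$-critical} if its excess is $p$, the largest multiplicity $M$ occurs at least twice, and $m_i+m_{i+1}>M$ for all $i$ (subscripts modulo $q$).

\begin{thm}[Groups with Odd Torsion]\label{T:odd}
There is an absolute constant $c$ with the following property. Let $\cG$ be any class with $p=p(\cG)<\infty$, and let $\G$ be a graph of order at least $p/2+c(\log p)^c$.
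\begin{enumerate}
\item[(a)] If $\G$ is a core, it is good if and only if it is a multiple wheel of excess less than $p$.
\item[(b)] $\G$ is a forbidden minor if and only if it is a $p$-critical multiple wheel.
\end{enumerate}
\end{thm}

\begin{cor}\label{C:list}
Let $\cG$ be a class of groups and $p=p(\cG)$.
\begin{enumerate}
\item[(a)] We have $p<\infty$ if and only if there is a finite list of graphs, with some edges marked, such that the good graphs are exactly those in which each block is obtained from a listed graph by adding edges parallel to marked edges and then stretching.
\item[(b)] There is an absolute constant $n_0$ such that, if $p<\infty$, every good core has order at most $\max(p+1,n_0)$.
\item[(c)] If $p$ is finite and exceeds an absolute constant, the good cores of largest order are the graphs $W(m,1,\dots,1)$ of order $p+1$, and $W_{p+1}$ is the unique forbidden minor of largest order.
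\end{enumerate}
\end{cor}

The proofs rest on four auxiliary results. Proposition \ref{P:wheel} decides which multiple wheels are good. Theorem \ref{T:four} shows that any failure of the test can be reproduced in each of the four families; for $\bbZ_p$ this takes only $k=O(\log^2p)$. Theorem \ref{T:fans} shows that excluding the four graphs makes a core $r$-tame, with $r$ polynomial in $k$. A large good core therefore has a very long fan, and Theorem \ref{T:large} deduces that it is a multiple wheel.

\subsection{General Methods}

We have two ways of showing that a graph is bad.

\begin{lem}\label{L:signature}
Let $(\G,g,G)$ be unbalanced. Suppose that every signature that sums to zero on all balanced circles sums to zero on all circles. Then $\G$ is bad for $G$.
\end{lem}

\begin{proof}
Every linear functional on $Z_1(\G;\bbZ_2)$ comes from a signature. So the balanced circles span that space, and they contain a basis.
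\end{proof}

A graph with integer gains is \emph{rigid} if it can be built from a circle of gain $\pm1$ by adding ears one at a time, so that each ear, when it is added, lies in a circle of gain $0$. Switching and subdivision preserve rigidity. From now on $p$ denotes an odd prime unless we say otherwise.

\begin{lem}\label{L:rigid}
If a subgraph of $\G$ has rigid gains in which some circle $C$ has gain $p$, then $\G$ is bad for $\bbZ_p$.
\end{lem}

\begin{proof}
Work in that subgraph. The circles of gain $0$ that belong to the ears are independent, since each has an edge that the earlier ones lack. Their number is one less than the dimension of the binary cycle space. Gain modulo 2 is a linear functional that vanishes on them but not on $C$, so together with $C$ they form a basis. Modulo $p$ this basis is balanced and the initial circle is not.
\end{proof}

\subsection{Multiple Wheels}

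In the next proposition we allow $q=1$, and we allow some but not all of the $m_i$ to be zero. The auxiliary graph in the proof is adapted from Rybnikov and Zaslavsky (2006), Lemma 6.8.

\begin{prop}\label{P:wheel}
The graph $W(m_1,\dots,m_q)$ is good for $\cG$ if and only if its excess $\mu$ is less than $p(\cG)$.
\end{prop}

\begin{proof}
Switch so that all rim edges have identity gain, except that the edge $f$ from $z_q$ to $z_1$ has gain $t$. For a spoke $a$ at $z_i$, put $\pi(a)=i$ and let $h_a$ be its gain towards the hub. Apart from the rim there are two kinds of circles. Any two spokes $a,b$ lie in one \emph{direct} circle, which avoids $f$ and is balanced if and only if $h_b=h_a$. If $\pi(a)<\pi(b)$ they also lie in one \emph{wrapping} circle, which contains $f$ and is balanced if and only if $h_b=th_a$.

Suppose that the gain graph is unbalanced but has a balanced circle basis. Form a graph $A$ whose vertices are the spokes, with an edge $ab$ for each basis circle through $a$ and $b$. Every basis circle, and hence every circle, contains an even number of the spokes in any one component of $A$. Therefore $A$ is connected. If $t=1$, all $h_a$ would be equal and the gain graph would be balanced. So $t\ne1$, and the rim is not in the basis.

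The basis circles whose sum is the rim form a subgraph of $A$ with even degrees and an odd number of wrapping edges. Thus some circle of $A$ has an odd number of wrapping edges. Go around it, and suppose that $\pi$ increases along $\alpha$ of these edges and decreases along $\beta$ of them. Then $t^{\alpha-\beta}=1$, and $\alpha-\beta$ is odd.

Choose $i$ with $m_i$ largest. To a step from $a$ to $b$ with $\pi(a)<\pi(b)$, assign the spoke $a$ if $\pi(a)<i$, and the spoke $b$ otherwise. This is an injection into the set of spokes not at $z_i$. Hence $\alpha\le\mu$, and likewise $\beta\le\mu$. So $t$ has odd order at most $\mu$, and $p(\cG)\le\mu$.

Conversely, let $p=p(\cG)\le\mu$. List the spokes in rounds, where round $j$ takes the $j$th spoke at each $z_i$ with $m_i\ge j$, in order of increasing $i$. Within rounds there are altogether $\mu$ steps from one spoke to the next, and $\pi$ increases at each. Use integer gains with $t=1$. Let $h$ start at $0$, increase by $1$ at the first $p$ of those steps, and otherwise stay constant. Consecutive spokes then lie in a circle of gain $0$, so the gains are rigid. The direct circle through the first and last spokes has gain $p$. Apply Lemma \ref{L:rigid}.
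\end{proof}

\begin{prop}\label{P:critical}
If $p=p(\cG)<\infty$, a multiple wheel is a forbidden minor if and only if it is $p$-critical.
\end{prop}

\begin{proof}
After we delete a rim edge or contract a spoke, one vertex meets all circles, so the result is good. Deleting a spoke lowers the excess by one, unless the spoke is at the only vertex of largest multiplicity $M$, in which case the excess is unchanged. Contracting the rim edge $z_iz_{i+1}$ lowers the excess if and only if $m_i+m_{i+1}>M$. Now use Proposition \ref{P:wheel}.
\end{proof}

\begin{exam}
The 3-critical multiple wheels are $W(3,3)$, $W(2,2,1)$, and $W_4$. These are three of the four forbidden minors of Rybnikov and Zaslavsky; the fourth is $2C_4$. In general, any cyclic sequence of 1's and 2's with sum $p+2$ and no two consecutive 1's is $p$-critical. So the number of forbidden minors is at least exponential in $p$.
\end{exam}

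\subsection{The Four Excluded Families}

Let $S$ be a finite subset of a group, containing $1$ and at least one other element. Call $\sigma:S\to\bbZ_2$ \emph{additive} if $\sigma(xy)=\sigma(x)+\sigma(y)$ whenever $x,y,xy\in S$. Call $S$ an \emph{odd set} if its only additive function is zero.

\begin{lem}\label{L:oddset}
If some graph is bad for $G$, then $G$ has an odd set. The group $\bbZ_p$ has an odd set with at most $2\log p+2$ elements.
\end{lem}

\begin{proof}
Take an unbalanced gain graph with a balanced circle basis, switched so that a maximal forest has identity gains. Choose a closed walk once around each basis circle. Let $S$ consist of $1$, the gains of all edges in both directions, and the gains of all initial segments of these walks. If $\sigma$ is additive, then $\sigma\circ g$ is a signature that vanishes on the forest and sums to zero on each basis circle. It therefore vanishes on every edge, and so $\sigma=0$.

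The binary expansion of $p$ gives a sequence of at most $2\log p+1$ integers, from $1$ to $p$, in which each step doubles or adds $1$. Let $S$ be the set of their residues. An additive $\sigma$ satisfies $\sigma(a)=a\sigma(1)$ for every term $a$. Hence $\sigma(1)=\sigma(p)=\sigma(0)=0$, and $\sigma=0$.
\end{proof}

\begin{thm}\label{T:four}
If $G$ has an odd set $S$ with $s$ elements, then $sC_3$, $2C_{3s}$, $X_{6s}$, and $2K_{2,2s^2}$ are bad for $G$. Hence $kC_3$, $2C_k$, $2K_{2,k}$, and $X_k$ are all bad when $k\ge3s^2$.
\end{thm}

\begin{proof}
We record the multiplication table of $S$ in balanced circles, as is done with triangles in the geometries of Dowling (1973).

In each of the first three graphs we choose distinct directed \emph{special} edges $a_x,b_x,c_x$, for $x\in S\setminus\{1\}$, with this property: for all $x,y,z\in S$ there is a circle $C(x,y,z)$ that traverses $a_x,b_y,c_z$ forwards, in that order, and has no other special edge. (Symbols with subscript $1$ are to be omitted.) In $sC_3$, take $s-1$ edges from each side. In $2C_{3s}$, take the special edges from different digons, in order. In $X_{6s}$, take them in order from among the edges directed from $u_{2j}$ to $v_{2j+1}$. The required circles arise there from $u_0\cdots u_{6s}v_{6s}\cdots v_0u_0$ by interchanging $u_{2j+1}$ and $v_{2j+1}$ for suitable values of $j$.

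Give $a_x,b_x,c_x$ the gains $x,x,x^{-1}$, and give every other edge gain $1$. The circle $C(x,1,1)$ is unbalanced when $x\ne1$. Let $\tau$ be a signature that sums to zero on all balanced circles. We may switch $\tau$ so that it vanishes off the special edges. The circles $C(x,1,x)$ and $C(1,x,x)$ show that $\tau(a_x)=\tau(c_x)=\tau(b_x)$. Call this value $\sigma(x)$, and put $\sigma(1)=0$. The circles $C(x,y,xy)$ show that $\sigma$ is additive. So $\tau=0$, and Lemma \ref{L:signature} applies.

For the last graph, begin with two vertices $u,v$. For each pair $(x,y)$ with $x,y,xy\in S$, add two \emph{middle} vertices. Give each of them two edges from $u$, with gains $1$ and $x$, and two edges to $v$, with gains $1$ and $y$. This is an unbalanced gain graph on a subgraph of $2K_{2,2s^2}$. Let $\tau$ be as before. Two $uv$-paths with equal gains and different middle vertices form a balanced circle. Since every middle vertex has a twin, the sum of $\tau$ on a $uv$-path depends only on the gain $x$ of the path; call it $\rho(x)$. The four paths through one middle vertex cover each of its edges twice, so
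\[
\rho(1)+\rho(x)+\rho(y)+\rho(xy)=0 .
\]
Thus $\rho+\rho(1)$ is additive, and $\rho$ is constant. Every circle is the binary sum of two $uv$-paths, so Lemma \ref{L:signature} applies again.

Finally, each graph in each family is a minor of the next.
\end{proof}

Rybnikov and Zaslavsky suggested even wheels and even double circles as forbidden minors. By Propositions \ref{P:wheel} and \ref{P:critical}, $W_n$ is one exactly when $n=p(\cG)+1$. On the other hand, $2C_{p+1}$ is not one when $p=p(\cG)$ is large, because a double circle of length $O(\log p)$ is already bad.

\subsection{Fans}

This subsection does not involve gains.

\begin{thm}\label{T:fans}
There is a polynomial $r(k)$ with positive integer coefficients such that, for $k\ge3$, every core that has none of $kC_3$, $2C_k$, $2K_{2,k}$, and $X_k$ as a minor is $r(k)$-tame.
\end{thm}

Throughout the subsection $\G$ is a 2.5-connected graph without these four minors. We put
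\[
N=25k^6,\qquad L=15k^2 .
\]
We use the familiar fact that, in a finite family of intervals, the largest number of disjoint members equals the least number of points that meet all members.

\begin{lem}\label{L:ears}
Let $C$ be a circle of $\G$, and consider $kt$ distinct, internally disjoint ears of $C$. Then there are two disjoint subpaths of $C$ that are joined by at least $t$ of the ears.
\end{lem}

\begin{proof}
Delete an edge of $C$ to get a path $P$. The ends of each ear span a subpath of $P$. No $k$ of these spans are edge-disjoint, since that would give a $2C_k$ minor. So some $k-1$ edges meet all spans, and one of them lies in at least $t$ spans. Delete it from $P$.
\end{proof}

\begin{lem}\label{L:dilworth}
Let $Y$ be a set of vertices in a 2-connected graph, and let $t\ge2$. Either $Y$ is covered by fewer than $t$ circles, or there are $t$ vertices of $Y$ and two disjoint connected sets that avoid them and are each adjacent to all $t$.
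\end{lem}

\begin{proof}
Take an edge $ab$. By Lempel, Even, and Cederbaum (1967), the vertices can be numbered, with $a$ first and $b$ last, so that every other vertex has both an earlier and a later neighbor. Write $x\prec y$ if there is an increasing path from $x$ to $y\neq x$. Every chain of this partial order lies on a circle through $ab$. By the theorem of Dilworth (1950), either $Y$ is a union of fewer than $t$ chains or it contains an antichain $I$ of size $t$. In the latter case, take the set of vertices strictly below some member of $I$ and the set of vertices strictly above some member of $I$.
\end{proof}

\begin{lem}\label{L:blocks}
If $A$ is a nonempty connected set and $H=\G-A$ is connected, then at most $k^2$ blocks of $H$ contain circles.
\end{lem}

\begin{proof}
Choose a root vertex in $H$. For a block $D$, let $t_D$ be its vertex nearest the root, and let $D^*$ be the component of $H-t_D$ that contains $D-t_D$. Since $\G-t_D$ is 2-edge-connected, at least two edges join $D^*$ to $A$. Order the blocks that contain circles by inclusion of the graphs $D^*$. If there are more than $k^2$ such blocks, there is an antichain or a chain of size $k+1$.

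In an antichain the graphs $D^*$ are disjoint. The rest of $H$ is connected and contains each $t_D$, and $t_D$ has at least two edges to $D^*$. This gives a $2K_{2,k}$ minor.

Suppose instead that $D_0^*\supset D_1^*\supset\dots\supset D_k^*$. Then $t_{D_1}$ is not the root, and the component of $H-t_{D_1}$ that contains the root has a neighbor of $A$ in it. Join that vertex by a path $P$ in $H$ to a neighbor of $A$ in $D_k^*$, and close $P$ to a circle through $A$. The path $P$ meets each of $D_1,\dots,D_k$ in a path of positive length, which has an ear in that block. This gives a $2C_k$ minor.
\end{proof}

\begin{lem}\label{L:k2n}
$\G$ has no $K_{2,N}$ minor.
\end{lem}

\begin{proof}
Let $A$ and $B$ be disjoint nonempty connected sets. A \emph{connector} is a connected set outside $A\cup B$ that is adjacent to both. We must show that there are fewer than $N$ disjoint connectors.

No component of $\G-(A\cup B)$ contains $2k$ disjoint connectors. If one did, contract each connector to a vertex, grow a connected set in that component until it contains exactly $k$ of these vertices, and add the other $k$ to $A$. The result would be a $kC_3$ minor. As $A$ and $B$ were arbitrary, this also shows that $\G$ has no $K_{3,2k}$ minor.

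Because $2K_{2,k}$ is excluded, fewer than $k$ components have two or more edges to each of $A$ and $B$. We shall show that at most $6k^5$ components are adjacent to $B$ and have exactly one edge to $A$. By symmetry, the number of disjoint connectors is then less than $2k(12k^5+k)\le N$.

In each of these components, \emph{mark} the end of the edge to $A$. Add to $A$ all components of $\G-A$ that do not contain $B$. This does not affect the components under consideration, and it makes $H=\G-A$ connected. Let $v$ be a marked vertex and $e$ its edge to $A$. Since $\G\setminus e$ is 2-connected, it has two paths from $v$ to $A\cup B$ that meet only in $v$. Both end in $B$, so $v$ lies in a 2-connected block of $H$. By Lemma \ref{L:blocks} there are at most $k^2$ such blocks. In each of them the marked vertices are covered by fewer than $2k$ circles, for otherwise Lemma \ref{L:dilworth}, together with $A$, would give a $K_{3,2k}$ minor. It remains to prove that a circle $C$ of $H$ has at most $2k^2+2k\le3k^2$ marked vertices.

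Suppose it has more. Delete an edge of $C$ to get a path $P$, with marked vertices $v_1,\dots,v_n$ in order. Call the part of $P$ strictly between $v_i$ and $v_{i+1}$ a \emph{gap}. Every gap meets $B$, since the $v_i$ lie in different components of $H-B$. Partition $B$ into connected sets, each containing exactly one vertex of $C$, and contract them. Now $B$ is a connected set of unmarked vertices of $C$ that meets every gap. Hence every gap contains an end of a chord of $C$.

If an edge of $P$ has at least $k$ marked vertices on each side, then fewer than $k$ chords join the two sides; otherwise the two sides and $A$ would give a $kC_3$ minor. Consider the subpath from $v_j$ to $v_{j+2k}$, where $j>k$ and $j+2k\le n-k$. It contains $2k$ gaps, but at most $2k-2$ chords have exactly one end in it. So some chord has both ends in it. Since $n\ge2k^2+2k+1$, there are $k$ edge-disjoint subpaths of this kind. Their chords give a $2C_k$ minor, a contradiction.
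\end{proof}

\begin{lem}\label{L:ladder}
No two disjoint paths in $\G$ are joined by a matching of $L^2$ edges.
\end{lem}

\begin{proof}
Otherwise the theorem of Erd\H os and Szekeres (1935) on monotone subsequences gives disjoint paths $P$ and $Q$, running through $p_1,\dots,p_L$ and $q_1,\dots,q_L$ in order and ending at the first and last of these, and edges $p_iq_i$, the \emph{rungs}. Let $Z$ be the circle formed by $P$, $Q$, and the first and last rungs. The \emph{level} of a vertex of $P$ is the largest $i$ such that $p_i$ is at or before it; define levels on $Q$ in the same way. Put $h=k+1$.

The ends of an ear of $Z$ differ in level by at most $h$. Indeed, if $k+1$ rungs lay strictly between their levels, we could contract these rungs to get a chain of $k$ digons, and close it through the ear to get $2C_k$. It follows that if two ears share an inner vertex, any two of their ends differ in level by at most $h$.

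Fix $i\in\{5h,10h,\dots,10kh\}$; note that $i+h<L$. Among the ears from $p_i$ to $Q$, choose an ear $R$ whose end $q$ is as late as possible. The level of $q$ lies in $[i,i+h]$. Let $e$ be the edge of $P$ that follows $p_i$. Deleting $q$ and $e$ cuts $Z$ into an earlier and a later part. By 2.5-connectivity, some ear $R'$ of $Z$ joins the two parts. All ends of $R$ and $R'$ have levels in $[i-h,i+2h]$.

If $R'$ joins $P$ to $Q$, then by the choice of $q$ it does not end at $p_i$. So the ends of $R$ and $R'$ are distinct and occur in opposite orders on $P$ and on $Q$. If moreover $R$ and $R'$ meet, their union contains an ear with both ends on $P$. In every case, then, we have one of the following, with all ends at levels in $[i-h,i+2h]$:
\begin{enumerate}
\item[(1)] an ear with both ends on $P$ or both ends on $Q$;
\item[(2)] two disjoint ears from $P$ to $Q$ whose ends occur in opposite orders.
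\end{enumerate}
Ears obtained from different values of $i$ are disjoint, because their ends differ in level by more than $h$. There are $2k$ values of $i$. If $k$ of them give (1), we have a $2C_k$ minor. If $k$ of them give (2), we have an $X_k$ minor.
\end{proof}

\begin{lem}\label{L:matching}
For a circle $C$, let $E_C$ be the set of edges that are not in $C$ but have an end on $C$. Every matching in $E_C$ has fewer than $2kN^2L^2$ edges.
\end{lem}

\begin{proof}
By Lemmas \ref{L:ears} and \ref{L:ladder}, the matching has fewer than $kL^2$ chords. Each component $J$ of $\G-V(C)$ contains the interior of an ear of length at least 2. By Lemmas \ref{L:ears} and \ref{L:k2n}, there are fewer than $kN$ components.

Take a minimal tree in $J$ that contains all the ends in $J$ of the matching. It has fewer than $N$ leaves, since otherwise its leaves, its other vertices, and $C$ would give a $K_{2,N}$ minor. So it is a union of fewer than $N$ paths. By Lemma \ref{L:ladder}, each of these meets fewer than $L^2$ edges of the matching. The total is less than $kL^2+kN\cdot NL^2$.
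\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fans}]
By Lemmas \ref{L:dilworth} and \ref{L:k2n}, fewer than $N$ circles cover $V(\G)$. For each of these circles $C$, take one vertex of $C$ and all the ends of a maximal matching in $E_C$. Let $U_0$ be the set of all vertices taken, so that $|U_0|\le5kN^3L^2$. Any edge of $\G-U_0$ with an end on one of the covering circles belongs to that circle. Hence the components of $\G-U_0$ are paths.

Call a subpath of $\G-U_0$ \emph{mixed} if it has two different neighbors in $U_0$. By Lemma \ref{L:k2n}, there are at most $N|U_0|^2$ disjoint mixed subpaths. So some set $U_1$ of at most that many vertices meets them all. By 2.5-connectivity, each end of a component of $\G-U_0$ is by itself a mixed subpath, so it is in $U_1$.

Put $U=U_0\cup U_1$. Then $\G-U$ has at most $|U_1|$ components. Each vertex in such a component has two edges in $\G-U_0$ and at least one further edge. All these further edges go to the same vertex of $U_0$, since the component is not mixed. Thus the component is a fan. This is condition (a) of tameness.

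For condition (b), order the spokes of each of these fans compatibly with the order of their ends along it. Call a spoke \emph{deep} if at least $k$ spokes of the fan precede it and at least $k$ follow it. Call an edge with both ends in $U$ \emph{deep} if it is one of at least $k$ parallel edges. Let $E_0$ consist of the edges that are neither deep nor in $\G-U$. Then $|E_0|\le k|U|^2+(2k+2)|U_1|$.

Suppose that a circle $C$ has three deep edges. If one of them is a spoke $a$ of a fan $F$, then $C$ continues from $a$ along $F$ to an end of $F$; otherwise $C$ would consist of two spokes and a part of $F$. At least $k$ spokes end on that segment of $F$. It follows that the three paths left by deleting the three deep edges from $C$ are pairwise joined by at least $k$ edges. This is a $kC_3$ minor, a contradiction.

All our bounds are polynomial in $k$, so the theorem is proved.
\end{proof}

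\subsection{Large Cores}

In the proof of Proposition \ref{P:wheel}, each spoke raised the gain by at most $1$. We now show that in any core other than a multiple wheel, the spokes of a long fan can take larger steps. A \emph{theta graph} is a union of three internally disjoint paths with the same two ends.

\begin{lem}\label{L:theta}
Suppose $\G-w$ contains a theta graph, one of whose three paths has at least $4\sqrt p$ neighbors of $w$ as inner vertices. Then $\G$ is bad for $\bbZ_p$.
\end{lem}

\begin{proof}
Put $b=\lceil\sqrt p\,\rceil$ and $q=\lfloor p/b\rfloor$. Let $h_0,\dots,h_l$ be the sequence
\[
0,\ 1,\ \dots,\ b,\ 2b,\ \dots,\ qb,\ qb+1,\ \dots,\ p,
\]
whose steps are $1$ or $b$. It has at most $2b+q-1\le4\sqrt p$ terms. Let the given path $F$ run from $x$ to $y$, passing through neighbors $z_0,\dots,z_l$ of $w$ in order, and give its edges gain $0$. Give the other two paths, $Y_1$ and $Y_b$, gains $1$ and $b$ from $y$ to $x$. Give one edge from $z_i$ to $w$ gain $h_i$.

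For $i<j$, the circle through $wz_j$, $Y_s$, and $z_iw$ has gain $0$ if $h_j-h_i=s$. Start with $F\cup Y_1$. Add the ear $z_0wz_1$, then the edges from $z_2,\dots,z_b$ to $w$, then $Y_b$, and then the remaining edges to $w$ in order. This shows that the gains are rigid. The circle formed by $wz_0$, a part of $F$, and $z_lw$ has gain $p$. Apply Lemma \ref{L:rigid}.
\end{proof}

A \emph{ruler of length $b$} is a graph $M$ with an edge $e$, not a loop, such that for some rigid gains the circles through $e$, all traversed in the same direction along $e$, take at least $b+1$ consecutive values.

\begin{exam}\label{X:wheelruler}
For $b\ge2$, the wheel $W_{b+1}$ with any one of its edges is a ruler of length $b$. Number the rim $z_0,\dots,z_b$. Give the edge from $z_b$ to $z_0$ gain $1$, the other rim edges gain $0$, and the spoke from $z_i$ to the hub gain $i$. These gains are rigid, as in Proposition \ref{P:wheel}. The circles through $z_bz_0$ have gains $1,0,\dots,1-b$, and those through the spoke at $z_0$ have gains $0,1,\dots,b$.
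\end{exam}

\begin{exam}\label{X:shortruler}
Take two edges from $w$ to $x$ and two from $x$ to $v$, each pair with gains $0$ and $1$, and an edge $e$ from $w$ to $v$ with gain $1$. This is a ruler of length 2. To see rigidity, start with the digon on $w,x$, add the ear formed by $e$ and one $xv$ edge, and then add the other $xv$ edge.
\end{exam}

\begin{lem}\label{L:ruler}
Let $M$, with the edge $e=wv$, be a ruler of length $b$. Add to $M\setminus e$ a circle $Z$ that meets it only in $v$, and at least $p/b+2$ edges from $w$ to distinct vertices of $Z-v$. The resulting graph is bad for $\bbZ_p$.
\end{lem}

\begin{proof}
Switch at $v$ so that $M\setminus e$ has paths $P_0,\dots,P_b$ from $w$ to $v$ with gains $0,\dots,b$. Write $p=qb+a$ with $0\le a<b$. Direct $Z$, and let $y,z_0,\dots,z_q$ be neighbors of $w$ on $Z-v$, in order from $v$. Give the edge of $Z$ that enters $v$ gain $b$, and the rest of $Z$ gain $0$. Give $wy$ the gain of $e$, and give the edge from $z_i$ to $w$ gain $ib$.

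The graph $M\setminus e$, together with $wy$ and the arc from $v$ to $y$, is a subdivision of $M$, so it is rigid. Add the following ears.
\begin{enumerate}
\item[(1)] The arc from $y$ to $z_0$, followed by $z_0w$. It lies in a circle of gain $0$ with $P_0$.
\item[(2)] The arc from $z_0$ to $v$. It lies in a circle of gain $0$ with $P_b$.
\item[(3)] The edges $z_iw$ for $i=1,\dots,q$. The circle that goes from $w$ to $z_i$, along $Z$ through $v$ to $z_{i-1}$, and back to $w$ has gain $-ib+b+(i-1)b=0$.
\end{enumerate}
So the gains are rigid. The circle formed by $P_a$, the arc from $v$ to $z_q$, and $z_qw$ has gain $a+qb=p$. Apply Lemma \ref{L:rigid}.
\end{proof}

\begin{thm}\label{T:large}
There is an absolute constant $c$ such that, if a core $\G$ has order $n\ge p/2+c(\log p)^c$ and all its proper minors are good for $\bbZ_p$, then $\G$ is a multiple wheel.
\end{thm}

\begin{proof}
By Lemma \ref{L:oddset} and Theorem \ref{T:four}, there is $k=O(\log^2p)$ for which $kC_3$, $2C_k$, $2K_{2,k}$, and $X_k$ are bad. Let $r=\max(k,r(k))$, and choose $c$ so that $c(\log p)^c\ge25r^2$ for all $p$. The four graphs have fewer than $n$ vertices, so none is a minor of $\G$. By Theorem \ref{T:fans}, $\G$ is $r$-tame.

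Let $U$ be the vertex set in the definition of tameness. Let $F$ be a longest component of $\G-U$, and let $w$ be its hub. The number $m$ of vertices of $F$ satisfies
\[
m\ \ge\ \frac{n-r}{r}\ \ge\ \frac{p}{2r}+24r\ \ge\ \max\Bigl(4\sqrt p+1,\ \frac p{2r}+3\Bigr).
\]
Each time we apply Lemma \ref{L:theta} or \ref{L:ruler} below, there will be an edge at $w$ to spare, so the bad minor obtained will be proper.

Since $\G-w$ is 2-edge-connected, it has a circle $Z$ through a vertex of $F$, and $Z$ contains all of $F$. An ear of $Z$ in $\G-w$ could not end in $F$, so by Lemma \ref{L:theta} there is no such ear. Thus $Z$ has no chord, and each component $J$ of $\G-w-V(Z)$ has exactly one neighbor $v_J$ on $Z$. By 2.5-connectivity, $J$ has at least two edges to $v_J$ and at least two to $w$. Note that $v_J\notin F$. Any vertex of $Z$ that is not some $v_J$ is adjacent to $w$, because its degree is at least 3. So if there is no component $J$, then $\G$ is a multiple wheel. We assume that there is one and derive a contradiction.

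We claim that no component $J$ contains a fan of $\G$ with $4r+2$ vertices. Suppose $F'$ is such a fan, with hub $w'$. Let $M$ be the subgraph induced by $V(J)\cup\{v_J,w\}$, together with a new edge $e=wv_J$. Any path of $\G$ that leaves this vertex set and returns can be shortened through $e$. Hence $M$ is 2-connected, and a circle through $F'$ in $\G-w'$ yields one in $M-w'$. So $M$ contains a wheel with $4r+2$ spokes and a possibly subdivided rim.

If $e$ is not in this wheel, it lies on an ear of it. If the ear ends at $w'$, use it as a spoke. Otherwise use it in place of one of the two arcs of the rim between its ends, keeping at least half the spokes. In all cases $M$ has a $W_{2r+1}$ minor in which $e$ is an edge. By Example \ref{X:wheelruler} this is a ruler of length $2r$. Perform the same deletions and contractions in $\G$. Since $m\ge p/(2r)+3$, Lemma \ref{L:ruler} gives a bad proper minor. This proves the claim.

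Each component of $\G-U$ is a path in $\G-w$, where $Z$ has no ear. So its vertices outside $Z$ form at most two subpaths, and each of these is a fan contained in some $J$. By the claim, $\G$ has at most $r+2r(4r+1)\le11r^2$ vertices outside $Z$. Hence there are at most $11r^2$ vertices $v_J$, and $Z$ has at least $n-22r^2\ge p/2+3$ other vertices, all adjacent to $w$. Contract one component $J$ to a single vertex. Example \ref{X:shortruler} and Lemma \ref{L:ruler}, with $b=2$, now give a bad proper minor.
\end{proof}

The term $p/2$ cannot be replaced by a smaller multiple of $p$.

\begin{exam}\label{X:half}
Let $p\ge13$ and $m=(p-7)/2$. Take a circle $vz_1\cdots z_mv$, join a vertex $w$ to every $z_i$, and join a vertex $x$ by two edges to each of $v$ and $w$. This is a core of order $(p-1)/2$ that is not a multiple wheel. We show that it is good for $\bbZ_p$.

Choose a spanning tree that omits one edge $f$ of the circle, one $vx$ edge $f'$, and all but one of the edges at $w$. Given a circle basis, form the matrix of signed incidences of its $m+3$ circles with the omitted edges. Its determinant $\Delta$ is odd. It suffices to show that $|\Delta|<p$, for then the matrix is invertible modulo $p$.

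Expand along column $f$. In each cofactor, regard the $m+2$ rows as the arcs of a directed graph $A$ whose vertices are the $m+2$ edges at $w$; a circle that misses $w$ counts as a loop. The cofactor vanishes unless $A$ is connected. In that case $A$ has a unique circle, and the cofactor is, up to sign, the signed sum of the entries of column $f'$ around it. For a loop this sum is $0$ or $\pm1$. Otherwise only arcs incident with exactly one $wx$ edge contribute, and the two arcs at one $wx$ edge cannot contribute with the same sign. So each cofactor has absolute value at most 2, and $|\Delta|\le2(m+3)=p-1$.
\end{exam}

\subsection{The End}

We need one fact from group theory. Fix $m\ge2$, and consider the presentations with $m$ generators and $m$ cyclically reduced relators of length at most $t$. Arzhantseva and Ol'shanskii (1996) proved that, as $t\to\infty$, almost all of them are small cancellation presentations, hence define nontrivial groups, in which every subgroup generated by fewer than $m$ elements is free.

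\begin{lem}\label{L:generic}
For every $r\ge1$ there is a group that has an odd set and in which every subgroup generated by at most $r$ elements is free.
\end{lem}

\begin{proof}
Let $m=r+1$. A nonempty cyclically reduced word can be extended by at most $m+4$ letters to a cyclically reduced word whose exponent sums have any prescribed parities: append the generators whose parity is wrong, inserting the square of a suitable letter at each junction. The number of cyclically reduced words of length at most $t$ has order of magnitude $(2m-1)^t$. So in a proportion of the presentations that is bounded away from zero, the $i$th relator has odd exponent sum in the $i$th generator and even exponent sum in the others, for every $i$.

For large $t$, one of these presentations has the property just quoted. In the group it defines, let $S$ consist of $1$, the generators, their inverses, and the initial segments of the relators. The $i$th relator forces an additive function on $S$ to vanish on the $i$th generator. So $S$ is an odd set.
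\end{proof}

\begin{proof}[Proof of Theorem \ref{T:all}]
The implication (i)$\implies$(ii) follows from Lemma \ref{L:oddset}, Theorem \ref{T:four}, and minor closure. The implication (ii)$\implies$(iii) follows from Section \ref{cores} and Theorem \ref{T:fans}.

Assume (iii), and let $G$ be the group of Lemma \ref{L:generic}. By Theorem \ref{T:four}, some graph is bad for $G$. By Lemma \ref{L:stretch}, it remains to show that an $r$-tame core $\G$ is good for $G$. Let $(\G,g,G)$ have a balanced circle basis. Extend the forest $\G-U$ to a spanning tree $T$, and switch so that $g=1$ on $T$. Let $G_0$ be the subgroup generated by $g(E_0)$; it is free.

Let $D$ be the set of edges whose gains are not in $G_0$. By tameness, a circle has at most two edges in $D$, and a balanced circle cannot have exactly one. So every basis circle, and therefore every circle, has an even number of edges in $D$. But the fundamental circle of an edge of $D$ would have exactly one. Hence $D$ is empty.

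If $G_0$ were nontrivial, it would have a homomorphism $\varphi$ onto $\bbZ_2$. The signature $\varphi\circ g$ would vanish on $T$ and sum to zero on each basis circle, so it would vanish everywhere. That is impossible, because the gains generate $G_0$. Thus $G_0$ is trivial and the gain graph is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:odd}]
A good core and a forbidden minor are both cores whose proper minors are good for $\bbZ_p$. By Theorem \ref{T:large}, those of the stated order are multiple wheels. Apply Propositions \ref{P:wheel} and \ref{P:critical}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:list}]
A multiple wheel with $q$ rim vertices has excess at least $q-1$, with equality exactly when at most one multiplicity exceeds $1$. So a good one has order at most $p+1$, with equality only for $W(m,1,\dots,1)$. A $p$-critical one has order at most $p+2$, with equality only for $W_{p+1}$. Since $p/2+c(\log p)^c\le p$ for all but finitely many $p$, parts (b) and (c) follow from Theorem \ref{T:odd}.

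For (a), suppose first that $p<\infty$. By (b), the good cores have order at most some $n_1$. For each simple graph of order at most $n_1$, the vectors of edge multiplicities that make it bad form an upward closed set. By Dickson's lemma this set has finitely many minimal members. Let $m_0\ge1$ bound all their entries, over all these simple graphs. Then a loopless graph of order at most $n_1$ is good if and only if it is good after all larger multiplicities are lowered to $m_0$. List $K_1^\circ$ and the good, loopless, inseparable graphs of order at most $n_1$ with multiplicities at most $m_0$, and mark the edges of multiplicity $m_0$ in the latter. By Section \ref{cores}, this list has the required property.

If $p=\infty$, every wheel $W_q$ is good, by Proposition \ref{P:wheel}. For $q\ge3$ it is 2.5-connected, so it is not obtained by stretching a smaller graph. Hence no finite list suffices.
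\end{proof}

The bound $p+1$ on the order of a good core holds for $p=3$, by the theorem of Rybnikov and Zaslavsky, and for all large $p$, by Corollary \ref{C:list}. We expect it to hold for the finitely many remaining primes, but we have not proved this.

\section*{References}
\begin{list}{}{\setlength{\leftmargin}{2em}\setlength{\itemindent}{-2em}\setlength{\itemsep}{0pt}}

\item G.~N. Arzhantseva and A.~Yu. Ol'shanskii (1996), The class of groups all of whose subgroups with lesser number of generators are free is generic. \emph{Math. Notes} 59, no.~4, 350--355.

\item R.~P. Dilworth (1950), A decomposition theorem for partially ordered sets. \emph{Ann. of Math.} 51, 161--166.

\item G. Ding (2017), Graphs without large $K_{2,n}$-minors. arXiv:1702.01355.

\item T.~A. Dowling (1973), A class of geometric lattices based on finite groups. \emph{J. Combin. Theory Ser. B} 14, 61--86.

\item P. Erd\H os and G. Szekeres (1935), A combinatorial problem in geometry. \emph{Compositio Math.} 2, 463--470.

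\item D. Hartvigsen and E. Zemel (1989), Is every cycle basis fundamental? \emph{J. Graph Theory} 13, 117--137.

\item I. Heinrich, T. Heller, E. Schmidt, and M. Streicher (2020), 2.5-connectivity: unique components, critical graphs, and applications. arXiv:2003.01498.

\item T. Kavitha, C. Liebchen, K. Mehlhorn, D. Michail, R. Rizzi, T. Ueckerdt, and K.~A. Zweig (2009), Cycle bases in graphs: characterization, algorithms, complexity, and applications. \emph{Computer Science Review} 3, 199--243.

\item M. Kempton, F. M\"unch, and S.-T. Yau (2017), Relationships between cycle spaces, gain graphs, graph coverings, fundamental groups, path homology, and graph curvature. arXiv:1710.01264.

\item A. Lempel, S. Even, and I. Cederbaum (1967), An algorithm for planarity testing of graphs. In \emph{Theory of Graphs} (Rome, 1966), Gordon and Breach, 215--232.

\item B. Oporowski, J. Oxley, and R. Thomas (1993), Typical subgraphs of 3- and 4-connected graphs. \emph{J. Combin. Theory Ser. B} 57, 239--257.

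\item G. Riccardi and N. Lindner (2026), Characterizations and complexity of minimum forward and integer cycle bases. arXiv:2609.02317.

\item K. Rybnikov and T. Zaslavsky (2005), Criteria for balance in abelian gain graphs, with applications to piecewise-linear geometry. \emph{Discrete Comput. Geom.} 34, 251--268. arXiv:math/0210052.

\item K. Rybnikov and T. Zaslavsky (2006), Cycle and circle tests of balance in gain graphs: forbidden minors and their groups. \emph{J. Graph Theory} 51, 1--21. arXiv:math/0209316.

\end{list}

\end{document}
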